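\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=150mm,textheight=242mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
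\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\proj}[1]{\lvert#1\rangle\langle#1\rvert}
\newcommand{\SW}{S_{\mathrm W}}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}

\title[Wehrl-type entropy for loop groups]{Wehrl-type entropy problem for loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
Let $H_\lambda$ be the Hilbert space of an integrable highest-weight representation of an affine Kac--Moody algebra, for instance an irreducible positive-energy representation of the loop group of a compact simply connected simple Lie group. We define a renormalized Wehrl entropy on $H_\lambda$ and prove that its minimizers among all density matrices are exactly the coherent projectors. We also prove sharp bounds for the Husimi moments of every positive order, and show that the entropy controls the squared distance to the coherent states with an explicit constant. This extends to infinite-dimensional groups, in quantitative form, the recent theorem of Zhang for compact groups. The proof uses a diffusion whose limit law is the phase space measure and along which the Casimir identities give an exact formula for the entropy.
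\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Wehrl \cite{Wehrl79} measured the localization of a quantum state in phase space by the Shannon entropy of its Husimi function, and conjectured that Glauber coherent states have the smallest entropy. Lieb \cite{Lieb} proved this through sharp $L^p$ bounds. Carlen \cite{Carlen} connected the problem with logarithmic Sobolev inequalities for entire functions and showed that there are no other minimizers.

The question can be asked for any group that has coherent states \cite{Perelomov}. It was answered for $SU(2)$ and for the symmetric representations of $SU(N)$ by Lieb and Solovej \cite{LS2,LS}, and for $SU(1,1)$ by Kulikov \cite{Kulikov}. The preprint \cite{Kalaj} treats $SU(n,1)$, and \cite{Frank,FNT,GO} study optimizers and stability. For a compact semisimple group $G$ and a unit highest-weight vector $v$ of weight $\lambda$, the Husimi function of a density matrix $\sigma$ is $Q_\sigma(g)=\ip{gv}{\sigma gv}$. Sugita \cite{Sugita} obtained the sharp bound for its integer moments. Zhang \cite{Zhang} recently obtained it for all positive moments and for the entropy.

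All these groups have finite dimension. The closest infinite-dimensional relatives of compact groups are their loop groups \cite{PS}, the symmetry groups of current algebras and of Wess--Zumino--Witten models. Their coherent states are classical objects: in the basic representation of the loop group of $SU(2)$ they are tau functions of the KdV hierarchy \cite[Chapter~14]{Kac}. As far as we know, no Wehrl inequality has been formulated for loop groups. There is no Haar measure, and the value
\[
 \sum_{\alpha>0}\frac{(\lambda,\alpha)}{(\lambda+\varrho,\alpha)}
\]
of the entropy of a coherent state, where $\varrho$ is the Weyl vector, becomes a divergent series. We shall see that the \emph{excess} over this value still has a meaning.

\medskip

In this paper we formulate and solve the Wehrl-type entropy problem for all integrable highest-weight representations of all affine Kac--Moody groups. We begin with the formulation.

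Let $\gfrak$ be the Kac--Moody algebra of an indecomposable generalized Cartan matrix of affine type, twisted or not. Finite type is also allowed throughout. Let $G$ be the unitary form of the Kac--Moody group, which is generated by the subgroups $G_i\cong SU(2)$ attached to the simple roots. In untwisted affine type, $G$ is a central extension of the group of polynomial loops in a compact simply connected simple Lie group. Let $\lambda$ be a dominant integral weight that does not vanish on all simple coroots. Let $V_\lambda$ be the irreducible module with unit highest-weight vector $v$, and $H_\lambda$ its Hilbert space completion. A unit vector is \emph{coherent} if it is a norm limit of vectors $e^{\ii\theta}gv$ with $\theta\in\R$, $g\in G$. The corresponding rank-one projectors are the \emph{coherent projectors}. Inner products are linear in the second argument.

Our phase space is the big cell of the formal flag variety. This is the pro-unipotent group $N$ with Lie algebra $\prod_{\alpha>0}\gfrak_\alpha$. It acts on $V_\lambda$, and each $w\in V_\lambda$ defines a polynomial
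\[
 f_w(n)=\ip{v}{nw},\qquad n\in N.
\]
We call a density matrix \emph{finite} if it is a finite sum $\sigma=\sum_ks_k\proj{w_k}$ with $w_k\in V_\lambda$, and we then put $q_\sigma=\sum_ks_k|f_{w_k}|^2$. For each real dominant weight $\Lambda$, Section~\ref{sec:variations} defines a probability measure $\mu_\Lambda$ on $N$ by an explicit stochastic differential equation. The \emph{normalized Husimi moments} are
\begin{equation}\label{eq:moments}
 I_p(\sigma)=\int_Nq_\sigma^p\dd\mu_{p\lambda},\qquad p>0.
\end{equation}
The next proposition justifies this name. In it, $n\cdot g$ is the right action on the flag variety, written out in \eqref{eq:action}.

\begin{proposition}\label{prop:measure}
For $p\ge0$, every $i$, every $g\in G_i$ and every Borel function $\phi\ge0$,
\begin{equation}\label{eq:invariance}
 \int_N\phi(n\cdot g)\,|f_{gv}(n)|^{2p}\dd\mu_{p\lambda}(n)=\int_N\phi\dd\mu_{p\lambda}.
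\end{equation}
In finite type,
\begin{equation}\label{eq:finite}
 I_p(\sigma)=\int_GQ_\sigma^p\dd g\Big/\int_GQ_{\proj v}^p\dd g.
\end{equation}
\end{proposition}

Thus $\mu_0$ is invariant, and $\mu_{p\lambda}$ transforms like Haar measure multiplied by $Q_{\proj v}^p$. Measures of this kind for loop groups go back to Pickrell \cite{Pickrell}; see also Baverez \cite{Baverez}. We do not use their constructions or discuss uniqueness. All statements below refer to the measures of Section~\ref{sec:variations}.

We define the \emph{renormalized Wehrl entropy} by
\begin{equation}\label{eq:entropy}
 \SW(\sigma)=-\left.\frac{\mathrm d}{\mathrm dp}\right|_{p=1}I_p(\sigma).
\end{equation}
By \eqref{eq:finite}, in finite type this is the Wehrl entropy of $\sigma$ minus that of a coherent projector.

Let $\Pi$ be the orthogonal projection of $H_\lambda\otimes H_\lambda$ onto the Cartan component $H_{2\lambda}$ generated by $v\otimes v$, and put
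\[
 \DD(\sigma)=1-\tr\bigl(\Pi\,(\sigma\otimes\sigma)\bigr).
\]
This number measures the failure of the quadratic equations of Pl\"ucker and Kostant, which for tau functions are Hirota's bilinear equations. The following lemma is the Hilbert space version of a theorem of Peterson and Kac \cite{PK}.

\begin{lemma}\label{lem:quadrics}
A density matrix $\sigma$ on $H_\lambda$ satisfies $\DD(\sigma)=0$ if and only if it is a coherent projector.
\end{lemma}

We can now state the main result. Write $x_+=\max\{x,0\}$ and
\[
 \kappa_p=2+\bigl((p-2)(p-3)\bigr)_++4(p-2)_+.
\]

\begin{theorem}\label{thm:main}
Let $\sigma$ be a finite density matrix. Then $I_1(\sigma)=1$, the derivative \eqref{eq:entropy} exists, and
\begin{equation}\label{eq:main}
 \frac{1-I_p(\sigma)}{p(p-1)}\ge\frac{\DD(\sigma)}{\kappa_p}\quad(p>0,\ p\ne1),
 \qquad
 \SW(\sigma)\ge\frac{\DD(\sigma)}4.
\end{equation}
In particular $I_p(\sigma)\le1$ for $p>1$, $I_p(\sigma)\ge1$ for $0<p<1$, and $\SW(\sigma)\ge0$. Each of these three bounds is attained exactly when $\sigma$ is a coherent projector.
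\end{theorem}

The constants in \eqref{eq:main} depend on neither $\gfrak$ nor $\lambda$. In finite type the last two sentences are Zhang's theorem for simple groups. The remainder $\DD$ in turn controls the distance to the coherent states. Put
\[
 \dist(\sigma)^2=1-\sup_{g\in G}\ip{gv}{\sigma gv},\qquad
 \gamma_\lambda=\inf_\beta\frac{(\lambda,\beta)}{(2\lambda+\varrho,\beta)},
\]
where $\beta\ne0$ runs over the elements for which $\lambda-\beta$ is a weight of $V_\lambda$.

\begin{theorem}\label{thm:distance}
We have $\gamma_\lambda>0$, and every density matrix $\sigma$ on $H_\lambda$ satisfies
\[
 \DD(\sigma)\ge(2\gamma_\lambda/21)^2\dist(\sigma)^2.
\]
\end{theorem}

By Theorem~\ref{thm:main}, $w\mapsto f_w$ extends to a contraction $H_\lambda\to L^{2p}(\mu_{p\lambda})$ for every $p\ge1$. So \eqref{eq:moments} makes sense for $p\ge1$ and every density matrix. We extend \eqref{eq:entropy} by $\SW(\sigma)=\liminf_{p\downarrow1}(1-I_p(\sigma))/(p-1)$, allowing the value $+\infty$.

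\begin{corollary}\label{cor:density}
For every density matrix $\sigma$ on $H_\lambda$, the inequalities \eqref{eq:main} hold for $p>1$ and for the entropy. In particular,
\begin{equation}\label{eq:stability}
 \SW(\sigma)\ge(\gamma_\lambda/21)^2\dist(\sigma)^2,
\end{equation}
and $\SW(\sigma)=0$ if and only if $\sigma$ is a coherent projector.
\end{corollary}

Our starting point is Zhang's observation that the Casimir identities turn a sum of second variations of a Husimi moment into the excess uncertainty of the state. He applies this at a maximizer, summing over an orthonormal basis of the Lie algebra, in the spirit of Frank and Lieb \cite{FrankLieb}. For a loop group the unit sphere is not compact, the sum has infinitely many terms, and the invariant form is indefinite. However, the form is positive semidefinite on the span of the roots. This is enough to define a Brownian motion, in which the null direction moves deterministically and damps high energies. We obtain a diffusion $w_t$ that starts at a given vector $w\in V_\lambda$, stays in a finite-dimensional space, and converges to $f_w(n_\infty)v$, where $n_\infty$ has law $\mu_{p\lambda}$. It\^o's formula then gives
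\[
 1-I_p(\proj w)=p(p-1)\,\E\int_0^\infty\norm{w_t}^{2p}\,\EE(w_t)\dd t,
\]
where $\EE\ge0$ is the excess uncertainty. No maximizer is needed.

In finite type our diffusion is a conditioned Brownian motion on the symmetric space of the complexified group. It is closely related to the continuous isotropic measurement by which Jackson \cite{Jackson} realizes the coherent state measurement. For Theorem~\ref{thm:distance} we first prove a local estimate and then reach its range of validity by a continuous evolution. This scheme is known from the stability theory of the Sobolev inequality \cite{DEFFL}. Dimension-free two-copy bounds like Theorem~\ref{thm:distance} were recently proved for Gaussian states and Slater determinants \cite{BCWW,IOPTZ,WL,YR}, in \cite{WL} by a scheme of the same kind.

\medskip

Section~\ref{sec:prelim} contains the notation and the Casimir identities. Section~\ref{sec:variations} introduces the diffusion and computes second variations along it. The main results are proved in Section~\ref{sec:proof}. Proposition~\ref{prop:measure}, a moment estimate and Lemma~\ref{lem:quadrics} are proved in Appendices~\ref{app:invariance}, \ref{app:moments} and~\ref{app:quadrics}.

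\section{Preliminaries on Kac--Moody algebras}\label{sec:prelim}

Our reference for the facts recalled here is \cite[Chapters 2--4, 10 and 11]{Kac}.

\subsection{Basic notations}
Let $\mathfrak h$ be the Cartan subalgebra, $\alpha_i$ and $\alpha_i^\vee$ the simple roots and coroots, and $e_i,f_i$ the Chevalley generators. All weights are real. Let $(\cdot,\cdot)$ be the standard invariant form, and choose $\varrho$ with $(\varrho,\alpha_i)=\frac12(\alpha_i,\alpha_i)>0$. The height of $\beta=\sum_ik_i\alpha_i$ is $\hgt\beta=\sum_ik_i$. The assumption on the type of $\gfrak$ enters through the following fact:
\begin{quote}
the form is positive semidefinite on the real span of the simple roots, and positive definite on the span of any proper subset of them.
\end{quote}

Let $x\mapsto x^*$ be the conjugate-linear anti-involution of $\gfrak$ that exchanges $e_i$ with $f_i$ and fixes $\mathfrak h_\R$. By \cite[Theorem~11.7]{Kac}, the form $(x,y^*)$ is an inner product on each root space, and $V_\lambda$ has an inner product for which $x^*$ is the adjoint of $x$. Choose an orthonormal basis in each positive root space, real or imaginary. Call the resulting vectors $E_j$, and let $\beta_j$ be the root of $E_j$. Only finitely many $E_j$ act nontrivially on a given vector of $V_\lambda$.

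We write $w_\beta$ for the component of $w$ of weight $\lambda-\beta$. If $\lambda-\beta$ is a weight and $\beta\ne0$, then
\begin{equation}\label{eq:weights}
 (\beta,\beta)\le2(\lambda,\beta),\qquad (\lambda,\beta)\ge c_0>0,
\end{equation}
with $c_0$ depending only on $\lambda$. The first bound is \cite[Proposition~11.4]{Kac}. The second holds because $\beta$ contains a simple root $\alpha_i$ with $f_iv\ne0$.

A finite density matrix is the partial trace of a unit vector $w\in V_\lambda\otimes\C^m$, its purification. We let all operators act trivially on $\C^m$. Then $f_w$ takes values in $\C^m$, and $q_\sigma=\norm{f_w}^2$. For any nonzero $w$ we write $\DD(w)$ and $\dist(w)$ for the values at the density matrix defined by $w/\norm w$. We also put
\[
 m_j(w)=\frac{\ip w{E_jw}}{\norm w^2},\qquad
 \bar\beta(w)=\sum_\beta\frac{\norm{w_\beta}^2}{\norm w^2}\,\beta.
\]

\subsection{Casimir identities}
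The Casimir operator acts on a vector of weight $\nu$ as $(\nu+2\varrho,\nu)+2\sum_jE_j^*E_j$, and it is scalar on $V_\lambda$. Therefore
\begin{equation}\label{eq:casimir}
 \sum_j\norm{E_jw}^2=\sum_\beta\Bigl((\lambda+\varrho,\beta)-\tfrac12(\beta,\beta)\Bigr)\norm{w_\beta}^2.
\end{equation}

Let $\lambda'$ be another dominant integral weight. Define an operator $T$ on $V_\lambda\otimes V_{\lambda'}$ by letting it act on a tensor product of vectors of weights $\nu$ and $\nu'$ as
\[
 T=(\lambda,\lambda')-(\nu,\nu')-\sum_j\bigl(E_j\otimes E_j^*+E_j^*\otimes E_j\bigr).
\]
For nonzero $w\in V_\lambda\otimes\C^m$ and $w'\in V_{\lambda'}\otimes\C^{m'}$, set
\[
 \EE(w,w')=\frac{\ip{w\otimes w'}{T(w\otimes w')}}{\norm w^2\norm{w'}^2},\qquad \EE(w)=\EE(w,w).
\]
With primes referring to $w'$, this reads
\begin{equation}\label{eq:excess}
 \EE(w,w')=(\lambda,\bar\beta')+(\lambda',\bar\beta)-\Gamma(w,w'),\qquad
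 \Gamma(w,w')=(\bar\beta,\bar\beta')+2\Re\sum_jm_j\overline{m_j'}.
\end{equation}
In finite type, $\EE(w)$ is the total variance of the generators in the state $w$ minus its value at $v$. The next lemma is thus a form of the uncertainty principle; compare \cite{KP} and \cite[Lemma~1.1]{Zhang}.

\begin{lemma}\label{lem:uncertainty}
The operator $T$ is nonnegative, and its kernel is the Cartan component $V_{\lambda+\lambda'}$. If $\xi=\Pi(w\otimes w)\ne0$, then
\begin{equation}\label{eq:three}
 0\le(1-\DD(w))\,\EE(w,\xi)\le2\EE(w).
\end{equation}
\end{lemma}
\begin{proof}
The tensor product is an orthogonal sum of irreducible modules with dominant highest weights $\lambda+\lambda'-\beta$, where $\beta$ is a sum of simple roots and $\beta=0$ occurs once. The operator $2T$ is $(\lambda+\lambda'+2\varrho,\lambda+\lambda')$ minus the Casimir operator of the tensor product. On such a summand, $T$ is therefore the scalar
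\begin{equation}\label{eq:eigenvalue}
 (\lambda+\lambda'+\varrho,\beta)-\tfrac12(\beta,\beta)
 =(\varrho,\beta)+\tfrac12(\lambda+\lambda',\beta)+\tfrac12(\lambda+\lambda'-\beta,\beta),
\end{equation}
which is positive unless $\beta=0$.

On $V_\lambda^{\otimes3}$, the nonnegative operator $T_{12}+T_{13}$ involves the last two factors only through the diagonal action of $\gfrak$. So it commutes with $\Pi_{23}$, and on the range of $\Pi_{23}$ it is the operator $T$ of the pair $(\lambda,2\lambda)$. Hence its expectation in $w\otimes\xi$ is at most its expectation in $w^{\otimes3}$. Since $\norm\xi^2=(1-\DD(w))\norm w^4$, this is \eqref{eq:three}.
\end{proof}

\section{Second variations along a diffusion}\label{sec:variations}

Because the form is positive semidefinite, there are real Brownian motions $B_t(\beta)$, jointly Gaussian and linear in $\beta\in\sum_i\R\alpha_i$, with
\[
 \E\,B_t(\beta)B_t(\beta')=\tfrac t2(\beta,\beta').
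\]
Let $Z_j$ be complex Brownian motions whose real and imaginary parts are standard, independent of one another and of $B$. For a real weight $\Lambda$, define
\begin{equation}\label{eq:sde}
 a_t(\beta)=B_t(\beta)+t(\Lambda+\varrho,\beta),\qquad
 \mathrm dn_t=\sum_je^{-a_t(\beta_j)}E_jn_t\dd Z_j,\qquad n_0=1.
\end{equation}
We solve this equation in the enveloping algebra of $\bigoplus_{\alpha>0}\gfrak_\alpha$, completed with respect to height. Each homogeneous component of $n_t$ is a finite sum of It\^o integrals of lower components. Since $\mathrm dZ_j\dd Z_k=0$, the It\^o and Stratonovich forms of the equation agree, and so $n_t\in N$.

If $\Lambda$ is dominant, then $a_t(\beta_j)/t\to(\Lambda+\varrho,\beta_j)>0$ almost surely. By induction on the height, each component of $n_t$ has finite total quadratic variation and hence converges almost surely. We let $n_\infty\in N$ be the limit and \emph{define $\mu_\Lambda$ to be its law}.

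For $w\in V_\lambda\otimes\C^m$, put
\[
 w_t=\sum_\beta e^{-a_t(\beta)}(n_tw)_\beta.
\]
This process stays in the finite-dimensional space spanned by the components whose heights $\hgt\beta$ are at most the largest one occurring in $w$. There it solves a linear stochastic differential equation with constant coefficients. In particular it has moments of all orders, and at each fixed time it depends continuously on $\Lambda$ in every $L^r$. If $w\ne0$, it never vanishes. The construction respects tensor products, so
\begin{equation}\label{eq:tensor}
 \bigl(\Pi(w\otimes w)\bigr)_t=\Pi(w_t\otimes w_t).
\end{equation}
For dominant $\Lambda$, it converges almost surely to $w_\infty=v\otimes f_w(n_\infty)$. The following estimate is proved in Appendix~\ref{app:moments}.

\begin{lemma}\label{lem:moments}
Fix $w$ and $p_0>0$. There are $C,c>0$ such that for all $(p,r)$ in a neighborhood of $(p_0,p_0)$, the process with $\Lambda=p\lambda$ satisfies
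\[
 \E\norm{w_t-w_\infty}^{2r}\le Ce^{-ct},\qquad t\ge0.
\]
\end{lemma}

The central computation is the next lemma. By the drift of a process we mean the coefficient of $\mathrm dt$ in its It\^o differential.

\begin{lemma}\label{lem:ito}
Let $w\in V_\lambda\otimes\C^m$ and $w'\in V_{\lambda'}\otimes\C^{m'}$ be nonzero, let $r,r'\in\R$, and take $\Lambda=r\lambda+r'\lambda'$. The drift of $\Phi_t=\norm{w_t}^{2r}\norm{w_t'}^{2r'}$ is
\begin{equation}\label{eq:drift}
 -\Phi_t\Bigl[r(r-1)\EE(w_t)+2rr'\EE(w_t,w_t')+r'(r'-1)\EE(w_t')\Bigr].
\end{equation}
\end{lemma}
\begin{proof}
Put $F=\norm{w_t}^2=\sum_\beta e^{-2a_t(\beta)}\norm{(n_tw)_\beta}^2$. We have
\[
 \mathrm de^{-2a_t(\beta)}=e^{-2a_t(\beta)}\Bigl(-2\dd B_t(\beta)+\bigl[(\beta,\beta)-2(\Lambda+\varrho,\beta)\bigr]\dd t\Bigr).
\]
Since $E_j$ lowers $\beta$ by $\beta_j$, equation \eqref{eq:sde} gives
\[
 \sum_\beta e^{-a_t(\beta)}\dd(n_tw)_\beta=\sum_jE_jw_t\dd Z_j.
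\]
The second-order term contributed to $\mathrm dF$ by the last expression is $2\sum_j\norm{E_jw_t}^2\dd t$. By \eqref{eq:casimir}, it cancels the terms containing $(\beta,\beta)$ and $\varrho$. What remains is
\begin{equation}\label{eq:dF}
 \frac{\mathrm dF}F=2\Re\sum_jm_j\dd Z_j-2\dd B_t(\bar\beta)-2(\Lambda-\lambda,\bar\beta)\dd t,
\end{equation}
where the coefficients $m_j$ and $\bar\beta$ are evaluated at $w_t$. The same formula holds for $F'=\norm{w'_t}^2$, and the covariation of $\mathrm dF/F$ and $\mathrm dF'/F'$ is $2\Gamma(w_t,w'_t)\dd t$. By It\^o's formula, the drift of $\Phi_t$ divided by $\Phi_t$ is
\begin{multline*}
 -2r(\Lambda-\lambda,\bar\beta)-2r'(\Lambda-\lambda',\bar\beta')\\
 +r(r-1)\Gamma(w_t,w_t)+2rr'\Gamma(w_t,w_t')+r'(r'-1)\Gamma(w'_t,w'_t).
\end{multline*}
Substitute $\Lambda-\lambda=(r-1)\lambda+r'\lambda'$ and $\Lambda-\lambda'=r\lambda+(r'-1)\lambda'$, and use \eqref{eq:excess}.
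\end{proof}

\begin{remark}\label{rem:martingale}
Only finitely many of the coefficients in \eqref{eq:dF} are nonzero, and they are bounded. In all our applications, $\Phi_t$ is at most a positive power of $\norm{w_t}$. The stochastic integrals in $\mathrm d\Phi_t$ are then true martingales.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

We treat the power functions, the entropy, and the distance estimate in turn.

\subsection{The power function \texorpdfstring{$x^p$}{x\textasciicircum p}}

Let $w$ be a purification of a finite density matrix $\sigma$. For $p>0$, run the diffusion with $\Lambda=p\lambda$ and put
\[
 J_p(\sigma)=\E\int_0^\infty\norm{w_t}^{2p}\,\EE(w_t)\dd t.
\]

\begin{proposition}\label{prop:identity}
The function $p\mapsto J_p(\sigma)$ is finite and continuous on $(0,\infty)$, and
\begin{equation}\label{eq:identity}
 I_p(\sigma)=1-p(p-1)J_p(\sigma),\qquad \DD(\sigma)\le\kappa_pJ_p(\sigma).
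\end{equation}
\end{proposition}
\begin{proof}
Write $w^\perp=\sum_{\beta\ne0}w_\beta$. By \eqref{eq:excess},
\[
 0\le\EE(w_t)\le2(\lambda,\bar\beta(w_t))\le C\norm{w_t^\perp}^2/\norm{w_t}^2.
\]
With $\theta=\min\{p,2\}$, this gives
\[
 \norm{w_t}^{2p}\EE(w_t)\le C\norm{w_t}^{2p-\theta}\norm{w_t-w_\infty}^\theta.
\]
By H\"older's inequality and Lemma~\ref{lem:moments}, the expectation of the left side decays exponentially in $t$, locally uniformly in $p$. For fixed $t$ it is continuous in $p$. This proves the first assertion.

By Lemma~\ref{lem:ito} with $r=p$ and $r'=0$, the drift of $\norm{w_t}^{2p}$ is $-p(p-1)\norm{w_t}^{2p}\EE(w_t)$. Take expectations and let $t\to\infty$. By Lemma~\ref{lem:moments}, $\E\norm{w_t}^{2p}\to\E\norm{f_w(n_\infty)}^{2p}=I_p(\sigma)$. This proves the identity in \eqref{eq:identity}, and in particular $I_1(\sigma)=1$.

Let $\xi=\Pi(w\otimes w)$. Since $f_\xi=f_w\otimes f_w$ and $f_w\ne0$, we have $\xi\ne0$. By \eqref{eq:tensor},
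\[
 Y_t:=\norm{w_t}^{2p}\,\DD(w_t)=\norm{w_t}^{2p}-\norm{w_t}^{2(p-2)}\norm{\xi_t}^2.
\]
Apply Lemma~\ref{lem:ito} to the last term, with $w'=\xi$, $\lambda'=2\lambda$, $r=p-2$ and $r'=1$. By \eqref{eq:three}, there is $\vartheta_t\in[0,1]$ with $(1-\DD(w_t))\EE(w_t,\xi_t)=2(1-\vartheta_t)\EE(w_t)$. So the drift of $Y_t$ is $-\norm{w_t}^{2p}\EE(w_t)$ times
\begin{multline*}
 p(p-1)-(p-2)(p-3)(1-\DD(w_t))-4(p-2)(1-\vartheta_t)\\
 =2+(p-2)(p-3)\DD(w_t)+4(p-2)\vartheta_t\le\kappa_p.
\end{multline*}
Hence $\E Y_t\ge\DD(\sigma)-\kappa_pJ_p(\sigma)$ for all $t$. The function $u\mapsto\norm u^{2p}\DD(u)$ is continuous, is bounded by $\norm u^{2p}$, and vanishes on $v\otimes\C^m$. Since $w_t\to w_\infty$ in $L^{2p}$, we get $\E Y_t\to0$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the power case]
The inequality is immediate from \eqref{eq:identity}. If $I_p(\sigma)=1$ for some $p\ne1$, then $\DD(\sigma)=0$, and $\sigma$ is a coherent projector by Lemma~\ref{lem:quadrics}. Conversely, if $w\in V_\lambda$ is coherent, then $w\otimes w\in V_{2\lambda}$, and hence $w_t\otimes w_t\in V_{2\lambda}$ for all $t$. By Lemma~\ref{lem:uncertainty}, $\EE(w_t)=0$. So $J_p=0$ and $I_p=1$ for all $p$.
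\end{proof}

\subsection{The logarithmic function \texorpdfstring{$x\log x$}{x log x}}

The entropy is obtained from the same identity at $p=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}: the logarithmic case]
By Proposition~\ref{prop:identity}, $I_p(\sigma)$ is differentiable at $p=1$, and
\begin{equation}\label{eq:entropyformula}
 \SW(\sigma)=J_1(\sigma)=\E\int_0^\infty\norm{w_t}^2\,\EE(w_t)\dd t.
\end{equation}
Since $\kappa_1=4$, we have $\SW(\sigma)\ge\DD(\sigma)/4$. The equality case follows as before.
\end{proof}

\begin{remark}
The result can be written as a sharp logarithmic Sobolev inequality, the analog of Carlen's inequality for entire functions. For a unit vector $w\in V_\lambda$,
\[
 \int_N|f_w|^2\log|f_w|^2\dd\mu_\lambda+\frac{\DD(w)}4
 \le-\left.\frac{\mathrm d}{\mathrm dp}\right|_{p=1}\int_N|f_w|^2\dd\mu_{p\lambda}.
\]
Indeed, by Lemma~\ref{lem:moments}, for $p$ near $1$ the random variable $f_w(n_\infty)$ depends continuously on $p$ in $L^{2r_0}$ for some $r_0>1$. So $\Psi(p,r)=\int|f_w|^{2r}\dd\mu_{p\lambda}$ has a continuous partial derivative in $r$ near $(1,1)$. As $\Psi(p,p)=I_p$ is differentiable at $p=1$, so is $\Psi(p,1)$, and $\SW=-\partial_p\Psi(1,1)-\partial_r\Psi(1,1)$.
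\end{remark}

\subsection{The distance to coherent states}

We first check that $\gamma_\lambda>0$. Let $\lambda-\beta$ be a weight with $\beta\ne0$. Write $\beta=\beta'+\beta''$, where $\beta''$ collects the simple roots orthogonal to $\lambda$. Then $\hgt\beta'\le C(\lambda,\beta)$. The form is positive definite on the span of the roots orthogonal to $\lambda$. Writing $|\cdot|$ for its seminorm and using \eqref{eq:weights}, we get
\[
 \hgt\beta''\le C|\beta''|\le C(|\beta|+|\beta'|)\le C'(\lambda,\beta).
\]
So $(\varrho,\beta)\le C''(\lambda,\beta)$, as required. For the rest of this subsection put
\[
 c=\sqrt{2\gamma_\lambda}\in(0,1].
\]

Let $\mathcal T$ be the closed span of the vectors $E_j^*v$, and let $\mathcal N=(\C v\oplus\mathcal T)^\perp$. These are the tangent and normal spaces at $v$ to the set of coherent states. For $x\in H_\lambda$, put
\[
 Rx=(1-\Pi)(v\otimes x+x\otimes v).
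\]

\begin{lemma}\label{lem:gap}
We have $R=0$ on $\mathcal T$, and $\norm{R\eta}\ge c\norm\eta$ for $\eta\in\mathcal N$.
\end{lemma}
\begin{proof}
The first assertion holds because $E_j^*(v\otimes v)\in V_{2\lambda}$. For the second, since $R$ maps different weight spaces to orthogonal spaces, we may assume that $\eta$ has weight $\lambda-\beta$. Put
\[
 \zeta=\Pi(v\otimes\eta)=\Pi(\eta\otimes v),\qquad b=(\lambda+\varrho,\beta)-\tfrac12(\beta,\beta).
\]
We have $E_j\zeta=\Pi(v\otimes E_j\eta)$ and $E_j\eta\perp v$. The range of $\Pi$ consists of symmetric tensors, so $\norm{E_j\zeta}^2\le\frac12\norm{E_j\eta}^2$. Sum over $j$, and apply \eqref{eq:casimir} in $V_{2\lambda}$ and in $V_\lambda$. This gives $(b+(\lambda,\beta))\norm\zeta^2\le\frac b2\norm\eta^2$. Consequently
\[
 \norm{R\eta}^2=2\norm\eta^2-4\norm\zeta^2\ge\frac{2(\lambda,\beta)}{b+(\lambda,\beta)}\norm\eta^2\ge2\gamma_\lambda\norm\eta^2.\qedhere
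\]
\end{proof}

\begin{lemma}\label{lem:local}
If $w\in V_\lambda$ is nonzero and $\dist(w)\le c/7$, then $\DD(w)\ge\frac{c^2}9\dist(w)^2$.
\end{lemma}
\begin{proof}
Both sides are invariant under $G$ and under scaling. So we may assume that
\[
 w=v+x,\qquad x=\tau+\eta,\qquad \tau\in\mathcal T,\quad\eta\in\mathcal N,\quad\norm x\le c/6.
\]
We construct a multiple of a coherent vector with the same tangential part $\tau$.

Work first with formal sums of weight vectors. Let $y_k$ be a linear combination of those $E_j^*$ with $\hgt\beta_j=k$. Multiplying a formal vector with leading term $v$ by $e^{y_k}$ adds $y_kv$ in height $k$ and changes nothing in lower heights. We can therefore choose $y_1,y_2,\dots$ successively so that
\[
 u=\lim_{k\to\infty}e^{y_k}\cdots e^{y_1}v=v+x_0,\qquad x_0=\tau+\eta_0,
\]
where every homogeneous component of $\eta_0$ lies in $\mathcal N$. Every homogeneous component of $u\otimes u$ lies in $V_{2\lambda}$, and so $R\eta_0=-(1-\Pi)(x_0\otimes x_0)$. Let $h_k$ be the norm of the part of $\eta_0$ of height at most $k$, so that $h_0=0$. Truncating the last equation at total height $k$ and using Lemma~\ref{lem:gap}, we get
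\[
 c\,h_k\le\norm\tau^2+h_{k-1}^2.
\]
Since $\norm\tau\le c/2$, induction gives $h_k\le\norm\tau$ for all $k$. Hence $u\in H_\lambda$ and $\norm{x_0}\le\sqrt2\,c/6$. By Lemma~\ref{lem:quadrics}, $u/\norm u$ is coherent.

Now $z=w-u=\eta-\eta_0$ lies in $\mathcal N$, and
\[
 (1-\Pi)(w\otimes w)=(1-\Pi)(w\otimes w-u\otimes u)=Rz+(1-\Pi)(x\otimes z+z\otimes x_0).
\]
Taking norms gives $\norm w^2\DD(w)^{1/2}\ge\bigl(1-\frac{1+\sqrt2}6\bigr)c\norm z\ge\frac c2\norm z$. Finally, $\norm w\dist(w)$ is the distance from $w$ to the set of multiples of coherent vectors, so it is at most $\norm z$. Since $\norm w\le3/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Put $\varepsilon=c^4/441=(2\gamma_\lambda/21)^2$. We start with pure states. By continuity, it suffices to consider a unit vector $w\in V_\lambda$. If $\dist(w)\le c/7$, Lemma~\ref{lem:local} applies. Suppose that $\dist(w)>c/7$, and run the diffusion with $\Lambda=2\lambda$. Put
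\[
 X_t=\norm{\Pi(w_t\otimes w_t)}^2,\qquad Y_t=\norm{w_t}^4-X_t.
\]
By \eqref{eq:tensor} and Lemma~\ref{lem:ito}, $X_t$ is a martingale and $Y_t$ is a nonnegative supermartingale. By Lemma~\ref{lem:moments}, $X_t\to X_\infty=|f_w(n_\infty)|^4$ in $L^1$.

Let $S$ be the first time at which $\dist(w_t)=c/7$. On the event $X_\infty>0$, the vector $w_t$ tends to a nonzero multiple of $v$, and so $S<\infty$ by continuity of paths. Optional stopping therefore gives
\[
 \E[X_S;S<\infty]=\E[X_\infty;S<\infty]=\E X_\infty=X_0.
\]
When $S<\infty$, Lemma~\ref{lem:local} gives $\DD(w_S)\ge\varepsilon$, that is, $(1-\varepsilon)Y_S\ge\varepsilon X_S$. Hence
\[
 (1-\varepsilon)Y_0\ge(1-\varepsilon)\E[Y_S;S<\infty]\ge\varepsilon X_0.
\]
Since $Y_0=\DD(w)=1-X_0$, we conclude that $\DD(w)\ge\varepsilon\ge\varepsilon\dist(w)^2$.

Now let $\sigma=\sum_ks_k\proj{w_k}$ be a spectral decomposition with largest eigenvalue $s_1$. For $k\ne l$ we have $\norm{\Pi(w_k\otimes w_l)}^2\le\frac12$, and $\sum_{k\ne l}s_ks_l\ge1-s_1$. Thus
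\[
 \DD(\sigma)\ge\varepsilon s_1^2\dist(w_1)^2+\tfrac12(1-s_1).
\]
On the other hand,
\[
 \dist(\sigma)^2\le1-s_1+s_1\dist(w_1)^2\le s_1^2\dist(w_1)^2+2(1-s_1).
\]
As $\varepsilon\le\frac14$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Let $p>1$. By Theorem~\ref{thm:main}, $w\mapsto f_w$ extends to a contraction from $H_\lambda\otimes\ell^2$ to $L^{2p}(\mu_{p\lambda};\ell^2)$. Thus $I_p$, like $\DD$, is a continuous function of the purification. The first inequality in \eqref{eq:main} extends by density, and $I_p=1$ for every coherent projector. Let $p\downarrow1$, and apply Theorem~\ref{thm:distance} and Lemma~\ref{lem:quadrics}.
\end{proof}

\appendix

\section{The transformation law of the measures}\label{app:invariance}

Fix a simple root $\alpha=\alpha_i$, and identify the corresponding complex subgroup with $SL_2(\C)$. Let $\mathfrak u$ be the sum of the positive root spaces other than $\gfrak_\alpha$. It is the orthogonal sum of the finite-dimensional $SL_2(\C)$-modules $\bigoplus_k\gfrak_{\beta+k\alpha}$, on which $G_i$ acts unitarily. Every $n\in N$ is uniquely a product $x(z)u$, where $x(z)=\exp(ze_i)$ and $u$ belongs to the pro-unipotent group of $\mathfrak u$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G_i$ and $a+cz\ne0$,
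\begin{equation}\label{eq:action}
 ng=\begin{pmatrix}a+cz&0\\c&(a+cz)^{-1}\end{pmatrix}(n\cdot g),\qquad
 n\cdot g:=x\Bigl(\frac{b+dz}{a+cz}\Bigr)\,g^{-1}ug.
\end{equation}
It follows that $f_{gv}(n)=(a+cz)^{\lambda(\alpha^\vee)}$ and $f_{gw}(n)=f_{gv}(n)f_w(n\cdot g)$.

\begin{proof}[Proof of Proposition~\ref{prop:measure}]
Write $n_t=x(z_t)u_t$, $y_t=e^{-a_t(\alpha)}$ and $s^2=\frac12(\alpha,\alpha)$. We may take $se_i$ as the unit vector of $\gfrak_\alpha$, so that $\mathrm dz_t=sy_t\dd Z$, where $Z$ is the corresponding Brownian motion. For a root $\beta$, let $\beta^\perp=\beta-\frac12\beta(\alpha^\vee)\alpha$. Let $A_t$ be the operator on $\mathfrak u$ that multiplies $\gfrak_\beta$ by $e^{-a_t(\beta^\perp)}$. It commutes with $SL_2(\C)$ and is independent of $(z,y)$. Equation \eqref{eq:sde} gives
\begin{equation}\label{eq:radical}
 \mathrm du_t\,u_t^{-1}=A_t\Ad(l_t^{-1})\dd\mathbf Z,\qquad
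 l_t=\begin{pmatrix}y_t^{-1/2}&0\\0&y_t^{1/2}\end{pmatrix}x(z_t),
\end{equation}
where $\mathbf Z=\sum_{\beta_j\ne\alpha}E_jZ_j$ is independent of $(l,A)$.

Write the Iwasawa decomposition $l_tg=k_t\tilde l_t$, where $k_t\in SU(2)$ and $\tilde l_t$ has the same form as $l_t$, with coordinates
\[
 \tilde y=\frac{y}{|a+cz|^2+|c|^2y^2},\qquad
 \tilde z=\frac{\overline{(a+cz)}(b+dz)+\bar cd\,y^2}{|a+cz|^2+|c|^2y^2}.
\]
This is the usual action of $SU(2)$ on hyperbolic three-space by rotations about $(0,1)$. The process $\tilde u_t=g^{-1}u_tg$ satisfies \eqref{eq:radical} with $\tilde l_t$ in place of $l_t$ and $\Ad(k_t^{-1})\dd\mathbf Z$ in place of $\mathrm d\mathbf Z$. Conditionally on $(l,A)$, this new noise has the same law as the old one.

Suppose first that $\Lambda(\alpha^\vee)=0$. Since $(\varrho,\alpha)=s^2$, the generator of $(z_t,y_t)$ is
\[
 \tfrac{s^2}2\bigl(y^2(\Delta_z+\partial_y^2)-y\partial_y\bigr).
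\]
So $(z_t,y_t)$ is a hyperbolic Brownian motion started at $(0,1)$, and its law is invariant under rotations. Hence $(\tilde z,\tilde y,\tilde u)$ has the same law as $(z,y,u)$.

Now take $\Lambda=p\lambda$ and $\ell=\Lambda(\alpha^\vee)$. By the Cameron--Martin theorem, the law of the process on $[0,t]$ has density proportional to $y_t^{-\ell}$ with respect to the law for $\Lambda-\frac\ell2\alpha$. The previous paragraph applies to the latter weight. Therefore
\[
 \E\Bigl[\phi\bigl(x(\tilde z_t)\tilde u_t\bigr)\bigl(|a+cz_t|^2+|c|^2y_t^2\bigr)^\ell\Bigr]=\E\,\phi(n_t)
\]
for every bounded continuous $\phi\ge0$ that depends on finitely many coordinates. As $t\to\infty$, we have $y_t\to0$. Also $a+cz_\infty\ne0$ almost surely, because $z_\infty$ is a nondegenerate Gaussian conditionally on $B$. Fatou's lemma gives \eqref{eq:invariance} with $\le$ in place of equality, first for such $\phi$ and then, by approximation, for all Borel $\phi\ge0$.

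Write this inequality as $\Theta_g\mu\le\mu$, where $\mu=\mu_{p\lambda}$. The operation $\Theta_g$ is monotone, and the cocycle identity for $a+cz$ gives $\Theta_g\Theta_{g^{-1}}\mu=\mu$. Hence $\mu=\Theta_g\Theta_{g^{-1}}\mu\le\Theta_g\mu\le\mu$, which proves \eqref{eq:invariance}.

In finite type, $N$ is an open dense subset of the compact flag manifold, and $n$ corresponds to the coherent vector $n^*v/\norm{n^*v}$. At this point $Q_{\proj v}=\norm{n^*v}^{-2}$ and $Q_\sigma=q_\sigma Q_{\proj v}$. By \eqref{eq:action}, $\norm{n^*v}=|f_{gv}(n)|\,\norm{(n\cdot g)^*v}$. So \eqref{eq:invariance} says that $\norm{n^*v}^{2p}\dd\mu_{p\lambda}$ is invariant under all $G_i$, and hence under $G$. This measure is finite on a nonempty open set. It is therefore a multiple of the invariant probability measure, and \eqref{eq:finite} follows.
\end{proof}

\section{The moment estimate}\label{app:moments}

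\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Let $D$ be the largest height occurring in $w$. Let $M_t$ be the random linear map $w\mapsto w_t$ on the sum of the components of height at most $D$. Then $M_{t+h}=M'_hM_t$, where $M'_h$ is a copy of $M_h$ independent of $M_t$. The map $M_h$ is block triangular with respect to the weight decomposition, and its off-diagonal blocks strictly lower the height. Its diagonal blocks are the scalars $e^{-a_h(\beta)}$, which satisfy
\[
 \E\,e^{-2ra_h(\beta)}=\exp\Bigl(h\bigl[r^2(\beta,\beta)-2r(p\lambda+\varrho,\beta)\bigr]\Bigr).
\]
When $p=r$, the bracket is at most $-2r(\varrho,\beta)$ by \eqref{eq:weights}. Only finitely many $\beta$ occur. So for $(p,r)$ near $(p_0,p_0)$, the bracket is at most $-c_1<0$ for every $\beta\ne0$.

For $t\ge1$, write $M_t$ as a product of $k=\lfloor t\rfloor$ independent copies of $M_{t/k}$, and expand the product in blocks. The vector $w_t^\perp=\sum_{\beta\ne0}(w_t)_\beta$ is then a sum of at most $Ck^D$ terms. Each term contains at most $D$ off-diagonal blocks, and its other factors are diagonal blocks with $\beta\ne0$. By independence, each term has moment of order $2r$ at most $Ce^{-c_1(k-D)}$. Hence
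\[
 \E\norm{w_t^\perp}^{2r}\le Ce^{-ct}
\]
for some $c>0$. The map $M_1'$ fixes $v\otimes\C^m$ pointwise, so $w_{t+1}-w_t=(M_1'-1)w_t^\perp$ obeys the same bound. We sum these increments, using the triangle inequality if $2r\ge1$ and subadditivity of $x^{2r}$ otherwise. This gives the lemma for $t\ge1$. For $t\le1$ it then follows from the boundedness of the moments of $w_t$.
\end{proof}

\section{Coherent vectors and quadratic equations}\label{app:quadrics}

\begin{proof}[Proof of Lemma~\ref{lem:quadrics}]
The condition $w\otimes w\in H_{2\lambda}$ is closed and $G$-invariant, and it holds for $v$. So coherent projectors satisfy $\DD=0$. Conversely, suppose that $\DD(\sigma)=0$. Then $\sigma\otimes\sigma$ is supported on symmetric tensors, so $\tr\sigma^2=1$. Thus $\sigma=\proj w$ with $w\otimes w\in H_{2\lambda}$. We show that $w$ is coherent by minimizing an energy over its orbit.

Choose $\varrho^\vee\in\mathfrak h_\R$ with $\alpha_i(\varrho^\vee)=1$ for all $i$, and put $L=\lambda(\varrho^\vee)-\varrho^\vee$. This operator multiplies $w_\beta$ by $\hgt\beta$. Let $H^1$ be its form domain, with $\norm x_1^2=\norm x^2+\ip x{Lx}$. The vectors $e^{-\epsilon L}w$ satisfy the same quadratic equation and converge to $w$ as $\epsilon\downarrow0$. So we may assume that $w\in H^1$.

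By \eqref{eq:casimir},
\begin{equation}\label{eq:formbound}
 \sum_j\norm{E_jx}^2\le C\norm x_1^2.
\end{equation}
It follows that for each $X\in\gfrak$, the form $\ip x{Xx}$ extends continuously to $H^1$. For $g\in G$ and $x\in V_\lambda$, we have $\ip{gx}{Xgx}=\ip x{(\Ad(g^{-1})X)x}$. Taking $X=\varrho^\vee$ shows that $g$ is bounded on $H^1$, and so this identity extends to $x\in H^1$.

The eigenspaces of $L$ are finite-dimensional, so the sublevel sets of $\ip x{Lx}$ on the unit sphere are compact. This energy therefore attains its minimum over the closure of $Gw$, at some $u\in H^1$ with $u\otimes u\in H_{2\lambda}$.

Differentiating along the one-parameter subgroups of $gG_ig^{-1}$ gives
\[
 \ip u{[X,\varrho^\vee]u}=0\qquad\text{for }X\in\Ad(g)\operatorname{Lie}(G_i).
\]
The differentiation is allowed because the orbit of $\varrho^\vee$ under such a subgroup spans a finite-dimensional space. The complex span of all these $X$ is stable under $\Ad(G)$, and hence under every $\operatorname{ad}e_i$. It contains every $e_i$, and therefore every $E_j$. We conclude that $m_j(u)=0$ for all $j$.

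Put $\bar\beta=\bar\beta(u)$. The simple reflection in $G_i$ sends $\varrho^\vee$ to $\varrho^\vee-\alpha_i^\vee$, so it changes the energy of $u$ by $(\lambda-\bar\beta)(\alpha_i^\vee)$. By minimality, $\lambda-\bar\beta$ is dominant.

By \eqref{eq:eigenvalue}, $0\le T\le C(L\otimes1+1\otimes L)$. Together with \eqref{eq:formbound}, this shows that \eqref{eq:excess} extends by continuity to $H^1$. Since $T$ annihilates every homogeneous component of $u\otimes u$, we obtain
\[
 0=\EE(u)=(\lambda,\bar\beta)+(\lambda-\bar\beta,\bar\beta)\ge(\lambda,\bar\beta)\ge c_0\sum_{\beta\ne0}\norm{u_\beta}^2.
\]
Hence $u=e^{\ii\theta}v$. If $g_kw\to u$, then $e^{\ii\theta}g_k^{-1}v\to w$, and so $w$ is coherent.
\end{proof}

\end{document}
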